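\documentclass[amsmath,amssymb,twocolumn]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\X}{\mathsf{X}}

\begin{document}

\title{Arbitrary-Order Dynamical Decoupling of Dipolar Spin-Clusters using Collective Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study theoretically how well collective pulses can preserve single and multiple quantum coherences in dipolar spin-clusters. We prove that the smallest number of pulses which decouples every cluster to order $K$ is $e^{\Theta(K)}$. The lower bound holds even for ideal pulses and one single quantum coherence, so the dipolar interaction has no analogue of the Uhrig sequence. The upper bound is attained with pulses of fixed finite amplitude, and the same sequences cancel chemical shifts and static flip-angle errors to order $K$. For a $\pi$-pulse duration $\tau$ and a root-mean-square local coupling $J$, they preserve all coherences involving up to $c(J\tau)^{-2/45}$ spins for a time of at least $\tau\exp[c(J\tau)^{-2/45}]$. The constant $c>0$ does not depend on the size or the geometry of the sample. The results are asymptotic, and the constants are not optimized.
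\end{abstract}

\maketitle

\section{Introduction}
A dipolar solid offers a very large register of coupled nuclear spins, in which multiple quantum coherences (MQC) can be prepared and detected by solid state NMR (SSNMR) \cite{pines85}. The couplings that create these coherences also destroy them. To store them, one must switch the couplings off with pulses that have a limited amplitude and act on all spins alike.

For a single qubit, dynamical decoupling (DD) of high order is cheap. Uhrig's sequence (UDD) removes dephasing to order $K$ with $K$ ideal pulses \cite{uhrig}, and $O(K^2)$ pulses suffice for general decoherence \cite{qdd,nudd}. The RUDD sequence adapts UDD to pulses of finite duration \cite{rudd}. Shukla and Mahesh compared UDD, RUDD and the periodic CPMG sequence on the protons of hexamethylbenzene \cite{source}. They found RUDD to be the best for single quantum coherence (SQC) at short delays, and its phase-alternated form to be the best for MQC. As explained in section III, none of these sequences removes even the leading dipolar term.

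Sequences that do remove it go back to Waugh, Huber and Haeberlen \cite{whh}. Later designs cancel several further terms \cite{cory48,hohwy,choi,tyler}, and recently Chen and Cory have obtained still better sequences by imposing the order conditions numerically \cite{chencory}. Each such design has a fixed order, and guarantees a storage time that grows as a power of the pulse amplitude. Controllability theory suggests that any finite order can be reached \cite{sussmann,chencory}, but it does not give the cost.

Arbitrary order is available from concatenated sequences and gates \cite{cdd,cdcg}. Kim and Marvian have used these to obtain Hamiltonian engineering of any order with finite pulses \cite{km}. Their pulse error at order $q$ is $O[(\kappa^q\|{\cal H}\|\tau)^{q+1}]$ with $\kappa>1$, and their time reversal needs a number of pulses exponential in the number of spins. Optimizing a bound of this form over $q$ gives only $\exp[-c\ln^2(1/\|{\cal H}\|\tau)]$. They have also shown that a number of pulses linear in $K$ removes the terms of first order in a system-bath coupling \cite{km2}. Universal refocusing can be exponentially accurate, but it works in a fixed dimension and uses gates that are not collective \cite{refocus,forward}. Many-body bounds for fast driving protect an effective energy or a symmetry, and leave the other operators free to evolve \cite{abanin,agarwal}.

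In this article we show that the cost of order $K$ with collective pulses is exponential in $K$ and independent of the number of spins. We also show that a fixed pulse amplitude suffices to store MQC for a stretched-exponential time. To our knowledge both results are new. Section II fixes the model, and section III constructs the sequences. Section IV proves the lower bound using SQC and the storage bound for MQC. Section V concludes.

\section{Multiple Quantum SSNMR}
As in Ref.~\cite{source}, a cluster of $M$ spin-1/2 nuclei has the Hamiltonian
\begin{equation}
{\cal H}=\sum_i\omega_iI_z^i+\sum_{i<j}D_{ij}\left(3I_z^iI_z^j-{\bf I}^i\cdot{\bf I}^j\right),
\end{equation}
with arbitrary real $\omega_i$ and $D_{ij}=D_{ji}$. The rf field adds $\sum_i(1+\epsilon_i)\,b(t)\cdot{\bf I}^i$. Here $b(t)$ lies in the $xy$ plane, and the $\epsilon_i$ are static amplitude errors. Our pulses have amplitude $\Omega=\pi/\tau$. We set
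\begin{equation}
J^2=\max_i\Big(\omega_i^2+\epsilon_i^2\Omega^2+\sum_{j\ne i}D_{ij}^2\Big).
\end{equation}
The last sum is the one in Van Vleck's second moment \cite{vanvleck}. It stays bounded as a three-dimensional crystal grows, whereas $\sum_j|D_{ij}|$ diverges.

We use the Hilbert-Schmidt norm $\|\rho\|$ for operators. An operator has \emph{weight at most $s$} if it is a linear combination of product operators, each acting on at most $s$ spins. Such an operator can contain all quantum numbers from $-s$ to $s$. Its component of each quantum number again has weight at most $s$.

Let $U_{\rm rf}$ be the propagator of the nominal field $b(t)$, and define the rotation $R(t)$ by $U_{\rm rf}^\dagger(a\cdot{\bf I})U_{\rm rf}=(Ra)\cdot{\bf I}$. A \emph{cycle} is a sequence of duration $T$ with $R(T)=1$. In the toggling frame the Hamiltonian is
\begin{gather}
\sum_i(\omega_i n+\epsilon_iRb)\cdot{\bf I}^i+\sum_{i<j}D_{ij}\,{\bf I}^i\cdot Q\,{\bf I}^j,\label{tog}\\
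n(t)=R(t)e_z,\qquad Q(t)=3nn^{\sf T}-1.\nonumber
\end{gather}
We expand $Q$ in the three matrices $e_\alpha e_\beta^{\sf T}+e_\beta e_\alpha^{\sf T}$ with $\alpha\neq\beta$, together with ${\rm diag}(1,-1,0)$ and ${\rm diag}(0,1,-1)$. Then (\ref{tog}) equals $\sum_{a=1}^{11}u_a(t)H_a$. The bounded vector $u=(n,Rb/\Omega,Q)$ depends only on the sequence, and the operators $H_a$ are constant.

Put $L_a=-i\ad H_a$ and $L=\sum_au_aL_a$. The evolution $\rho(t)={\cal U}(t)\rho$ obeys $\dot{\cal U}=L\,{\cal U}$ and preserves the norm. Its Dyson terms are ${\cal U}_0=1$ and ${\cal U}_k(t)=\int_0^tL\,{\cal U}_{k-1}$. A cycle has \emph{order $K$} if
\begin{equation}
{\cal U}_1(T)=\cdots={\cal U}_K(T)=0
\end{equation}
for every cluster. Equivalently, the average Hamiltonians $\bar{\cal H}^{(0)},\ldots,\bar{\cal H}^{(K-1)}$ vanish.

To treat all clusters at once, we replace the $L_a$ by noncommuting symbols $x_1,\ldots,x_{11}$. For a power series $A$ in these symbols, $|A|$ is the sum of the absolute values of its coefficients. Thus $|AB|\le|A||B|$. The \emph{series of a sequence at scale $\Lambda$} is the solution of
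\begin{equation}
\dot S=\frac{1}{\Lambda\tau}\sum_au_a(t)\,x_a\,S,\qquad S(0)=1 .
\end{equation}
The substitution $x_a\to\Lambda\tau L_a$ turns its part of degree $k$ into ${\cal U}_k$. When cycles are concatenated their series multiply, with later cycles on the left.

We need two standard facts \cite{chen57,reutenauer}. First, $\log S$ is a Lie series, that is, a sum of nested commutators, and products of exponentials of Lie series have the same property. Second, a Lie polynomial $\theta=\sum\theta_{a_1\cdots a_m}x_{a_1}\cdots x_{a_m}$ satisfies the Dynkin-Specht-Wever identity
\begin{equation}
\theta=\sum\frac{\theta_{a_1\cdots a_m}}{m}\,\ad x_{a_1}\cdots\ad x_{a_{m-1}}\,x_{a_m}.\label{dsw}
\end{equation}

\section{DD schemes}
\subsection{CPMG, UDD and RUDD}
All six schemes of Ref.~\cite{source} use pulses along $\pm x$. Hence $n_x(t)=0$ and $Q_{xx}(t)=-1$ at all times, whatever the timings and shapes of the pulses. The average of $Q$ cannot vanish, and these schemes do not reach order 1. This is consistent with the measured gains, since the pulses refocus chemical shifts and their finite width changes the average dipolar Hamiltonian \cite{li}.

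\subsection{The basic block}
Our construction is recursive. It keeps track of cycles that approximate $e^v$ for every small $v$, including those which reverse the dipolar evolution. Let ${\cal B}$ be the set of $v=\sum_av_ax_a$ with complex coefficients and $|v|<1$.

A \emph{family} of order $k$, error $\delta$, excursion $P$ and scale $\Lambda$ assigns a cycle $W(v)$ to each real $v\in{\cal B}$, subject to two conditions.

(i) The series of $W(v)$ at scale $\Lambda$ is
\begin{equation}
S_v=e^v[1+E(v)],
\end{equation}
where $E$ extends holomorphically to ${\cal B}$, has no terms of degree $\le k$, and satisfies $|E|\le\delta$ there.

(ii) At every instant during $W(v)$, $|S(t)|\le P$.

In particular $W(0)$ has order $k$. By analytic continuation in each degree, $\log S_v$ is a Lie series for complex $v$ too.

\begin{lemma}\label{base}
There is a family of order 1 and scale 1 whose error $\delta_0$ and excursion $P_0$ are absolute constants. Each of its cycles, called a block, has 32 rectangular pulses of amplitude $\Omega$ and a duration between $\tau$ and a constant times $\tau$.
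\end{lemma}

\begin{proof}
We must arrange that $\int u\,dt=\tau v$. We first set the three components belonging to $Rb/\Omega$, using pairs of $2\pi$ pulses as in Ref.~\cite{bhc}. Two $2\pi$ pulses with phases $\pm\phi$ contribute $4\tau\cos\phi\;e_x$. Shifting both phases by $\pi/2$ replaces $e_x$ by $e_y$. Placing the unshifted pair between a suitable $\pi/2$ pulse along $\pm y$ and its inverse replaces $e_x$ by $e_z$. We apply all three pairs, with $\phi=\arccos(v_a/4)$ for the corresponding component $v_a$. This takes eight pulses, and the phases are bounded holomorphic functions on ${\cal B}$.

Next let $n_1,\ldots,n_{12}$ be the vectors $(\pm e_\alpha\pm e_\beta)/\sqrt2$ with $\alpha\ne\beta$. For each $l$, apply a pulse taking $n$ from $e_z$ to $n_l$, wait for a time $t_l$, and apply the inverse pulse. The two pulses cancel in $\int Rb\,dt$.

The twelve vectors $(n_l,Q_l)\in\mathbb R^8$ sum to zero. They also span $\mathbb R^8$, because the $n_l$ occur in opposite pairs spanning $\mathbb R^3$, and the $n_ln_l^{\sf T}$ span the symmetric matrices. Choose linear forms $\ell_l$ with $\sum_l\ell_l(w)(n_l,Q_l)=w$. Let $\tau w(v)$ be the required value of $\int(n,Q)\,dt$ minus the contribution of the 32 pulses. This function is bounded and holomorphic on ${\cal B}$. Set $t_l=\tau[c_0+\ell_l(w(v))]$, with $c_0$ so large that $t_l\ge\tau$ for all real $v$.

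Now $\int u\,dt=\tau v$. The series is a product of 44 bounded holomorphic factors, and the same bounds hold at intermediate times.
\end{proof}

\subsection{Repetition}
Repeating a cycle makes the error small when it is measured at a larger scale.

\begin{lemma}\label{rep}
Take a family with parameters $k,\delta,P,\Lambda$, and a positive integer $\lambda$ with $15\delta\lambda^{-k}\le1$. Repeating each cycle $\lambda$ times gives a family of order $k$, error $15\delta\lambda^{-k}$, excursion $4P$ and scale $\lambda\Lambda$.
\end{lemma}

\begin{proof}
The change of scale replaces $x_a$ by $x_a/\lambda$, which does not increase norms. One copy of $W(v)$ now has the series $e^{v/\lambda}(1+\tilde E)$ with $|\tilde E|\le\delta\lambda^{-k-1}$. Its $\lambda$th power is
\[
e^v\prod_{j=\lambda-1}^{0}\left(1+e^{-jv/\lambda}\tilde E\,e^{jv/\lambda}\right).
\]
The new error is at most $\exp(e^2\delta\lambda^{-k})-1\le15\delta\lambda^{-k}$. Up to $\lambda$ complete copies have norm at most $\exp(1+\delta\lambda^{-k})<4$, and an incomplete copy has norm at most $P$.
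\end{proof}

\subsection{Tree correction}
A small error can be cancelled exactly through a high degree. We follow a path that retraces itself, and insert small adjustable steps along it. This is in the spirit of Coron's return method \cite{coron} and of recursive composite pulses \cite{bhc}.

Fix $K\ge1$ and put $h=\ln(4/3)$. Let $\Gamma$ be the tree of words of length less than $K$ in the letters $1,\ldots,11$. It has $(11^K-1)/10$ vertices. For $\gamma=a_1\cdots a_m$ in $\Gamma$, put $p_\gamma=e^{hx_{a_1}}\cdots e^{hx_{a_m}}$. Then
\begin{equation}
|p_\gamma^{\pm1}|\le(4/3)^{K-1},\qquad|p_\gamma Ap_\gamma^{-1}|\le2^{K-1}|A|.\label{conj}
\end{equation}
Let $\Pi$ denote truncation to degrees $\le K$.

\begin{lemma}\label{lin}
On Lie polynomials $\theta$ of degree $\le K$ there are linear maps $c_\gamma(\theta)$, with real coefficients and values of degree one, such that
\[
\Pi\sum_{\gamma\in\Gamma}p_\gamma c_\gamma p_\gamma^{-1}=\theta,\qquad\sum_\gamma|c_\gamma|\le8^{K-1}|\theta|.
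\]
\end{lemma}

\begin{proof}
By (\ref{dsw}) it suffices to represent one commutator $\ad x_{a_1}\cdots\ad x_{a_{m-1}}x_{a_m}$ with $\sum|c_\gamma|\le8^{K-1}$. The operator $y_a=\Ad(e^{hx_a})-1$ raises the degree, and $\ad x_a=h^{-1}\log(1+y_a)$ as a formal series. Substitute this for each $\ad$ and expand. Let $\mu_r$ be the sum of the absolute coefficients of the monomials of degree $r$ in the $y_a$. Then
\[
\sum_r\mu_r4^{-r}\le\left[-h^{-1}\ln(1-\tfrac14)\right]^{m-1}=1.
\]
Monomials with $r\ge K$ are removed by $\Pi$. Each remaining monomial is a signed sum of $2^r$ operators $\Ad(p_\gamma)$ with $\gamma\in\Gamma$. Finally, $\sum_{r<K}\mu_r2^r\le8^{K-1}$.
\end{proof}

\begin{lemma}\label{tree}
From a family with error $\delta\le5632^{-K}$ and excursion $P$ one obtains a family of order $K$, error $16^{-K-1}$ and excursion $2^KP$, at the same scale. Each new cycle consists of at most $11^K/3$ old cycles.
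\end{lemma}

\begin{proof}
Let $\eta=2^{-8K}$, and let $\theta$ be a Lie polynomial of degree $\le K$ with $|\theta|<\eta$. Then every $c_\gamma=c_\gamma(\theta)$ lies in ${\cal B}$. Define
\begin{equation}
C_\gamma=e^{c_\gamma}\prod_{a=1}^{11}e^{hx_a}\,C_{\gamma a}\,e^{-hx_a},
\end{equation}
where the product is omitted at the leaves of $\Gamma$. Written out, $e^vC_\emptyset$ has one exponential for each vertex, two for each edge, and $e^v$. These number at most $11^K/3$. Replace each exponential $e^w$ by $S_w$, and call the result $e^v\Phi(v,\theta)$. For real $v$ and $\theta$ this is the series of a concatenation of old cycles.

Move all the edge exponentials $e^{\pm hx_a}$ to the right. Their running product is always one of the $p_\gamma$, and their total product is 1. So $\Phi$ is a product of the factors $\exp(p_\gamma c_\gamma p_\gamma^{-1})$, one for each vertex, and factors $1+p_\gamma Ep_\gamma^{-1}$, one for each old cycle. Let $\sigma$ be the sum of the norms $|p_\gamma c_\gamma p_\gamma^{-1}|$, and $\sigma'$ the sum of the norms $|p_\gamma Ep_\gamma^{-1}|$. By (\ref{conj}), Lemma \ref{lin} and $5632=22\cdot2^8$,
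\begin{equation}
\sigma\le16^{K-1}|\theta|,\qquad\sigma'\le22^K\delta/6\le\eta/6.\label{sig}
\end{equation}
Thus $z=\sigma+\sigma'\le16^{-K}/8$. Expanding the product gives $|\Phi-1|\le e^z-1$ and
\[
\Big|\Phi-1-\sum_\gamma p_\gamma c_\gamma p_\gamma^{-1}\Big|\le\sigma'+e^z-1-z.
\]
Also $|\log\Phi-(\Phi-1)|\le|\Phi-1|^2$. By Lemma \ref{lin}, the Lie polynomial
\begin{equation}
\Xi(v,\theta)=\theta-\Pi\log\Phi(v,\theta)
\end{equation}
therefore satisfies
\[
|\Xi|\le\sigma'+2z^2\le\eta/6+\eta/32<\eta/4 .
\]

The map $\Xi$ is holomorphic for $v\in{\cal B}$ and $|\theta|<\eta$. On the ball $|\theta|\le\eta/4$, Cauchy's estimate bounds its derivative in $\theta$ by $(\eta/4)/(3\eta/4)=1/3$. It is thus a contraction of this ball. The iterates starting from $\theta=0$ converge, uniformly in $v$, to a fixed point $\theta(v)$. This fixed point is holomorphic in $v$ and real for real $v$. We use it to define the new cycle.

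At the fixed point $\Pi\log\Phi=0$, so the new error $\Phi-1$ has no terms of degree $\le K$. Since $|\theta|\le\eta/4$, (\ref{sig}) gives $z\le16^{-K}(1/64+1/96)$. Hence $|\Phi-1|\le16^{-K-1}$.

At any instant, the old cycles already completed contribute $p_\gamma^{-1}$, for some $\gamma$, times a partial product of the factors of $\Phi$. This has norm at most $(4/3)^{K-1}e^z\le2^K$. The cycle in progress contributes a factor of norm at most $P$.
\end{proof}

\subsection{Tree-corrected DD}
Start from Lemma \ref{base}. Apply Lemma \ref{rep} with an absolute constant $\lambda_0$ large enough to make the error at most $5632^{-2}$. Then apply Lemma \ref{tree} with $K=2$.

Suppose that a family of order $K$ and error $16^{-K-1}$ has been obtained. Lemma \ref{rep} with $\lambda=2^{21}$ reduces its error to at most $2^{-25K}$. Since $2^{25}>5632^2$, Lemma \ref{tree} now applies with $2K$ in place of $K$. Each doubling of the order therefore costs only a constant factor in scale.

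For $K=2,4,8,\ldots$, we call the resulting cycle $W(0)$ the tree-corrected sequence TDD$_K$. It has order $K$ and does not depend on the cluster. Its construction uses $\log_2K$ repetition steps, and $2+4+\cdots+K<2K$. Its scale, excursion and number of blocks consequently satisfy
\begin{gather}
\Lambda_K\le\lambda_0K^{21},\qquad P_K\le P_0K^24^K,\nonumber\\
B_K\le\lambda_0K^{21}121^K.\label{par}
\end{gather}
It has $32B_K$ pulses, all of amplitude $\Omega$. Its duration obeys $\tau\le T_K\le C_1^K\tau$ for an absolute constant $C_1$.

\section{Performance}
\subsection{DD on SQC}
We first show that exponential length is unavoidable, even if only the SQC of one spin is to be preserved.

\begin{theorem}\label{lower}
Consider a sequence of $N$ intervals, on each of which $b$ is constant, with any amplitude including zero. Arbitrary instantaneous collective rotations are allowed between the intervals. Let $K\ge2$, and suppose that ${\cal U}_k(T)I_+^1=0$ for $1\le k\le K$ on every nearest-neighbor chain with $\omega_i=\epsilon_i=0$. Then
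\begin{equation}
N\ge\frac{1.14^{K-2}}{(K+3)^2}.
\end{equation}
\end{theorem}

\begin{proof}
The order conditions will force a certain space of functions to have exponential dimension, while each interval supplies only $O(K^2)$ dimensions. Functions on $[0,T]$ that agree almost everywhere are identified.

\emph{Step 1: conditions from the chain.} The evolution preserves adjoints and commutators. The hypothesis therefore extends from $I_+^1$ to $f_0\cdot{\bf I}^1$ for every $f_0\in\mathbb R^3$. Write $X_\alpha f=e_\alpha\times f$. The commutation relations give
\begin{equation}
-i[{\bf I}^j\!\cdot Q{\bf I}^{j+1},f\cdot{\bf I}^j]=-\sum_\alpha I_\alpha^j\,(QX_\alpha f)\cdot{\bf I}^{j+1}.\label{hop}
\end{equation}
As in Ref.~\cite{chencory}, we examine a single monomial in the couplings, here $D_{12}D_{23}\cdots D_{k,k+1}$ in ${\cal U}_k(t)(f_0\cdot{\bf I}^1)$. Each bond acts once, and the bonds must act in the order in which they lie along the chain. By (\ref{hop}) the coefficient is
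\[
(-1)^k\sum_{\alpha_1,\ldots,\alpha_k}I^1_{\alpha_1}\cdots I^k_{\alpha_k}\;f_k(t)\cdot{\bf I}^{k+1},
\]
where $f_j(t)=\int_0^tQX_{\alpha_j}f_{j-1}$. Hence $f_k(T)=0$ for $1\le k\le K$ and for all choices of $f_0$ and the indices.

Call each $g=X_\alpha f_k$ a function of level $k$. Functions of level 0 are constant. Those of level $k+1$ have the form $X_\alpha\int_0^tQg$ with $g$ of level $k$. We have shown that $\int_0^TQg=0$ at all levels up to $K-1$.

\emph{Step 2: a quadratic identity.} If $g$ and $g'$ have levels $k$ and $k'$ with $k+k'\le K-1$, then
\begin{equation}
\int_0^Tg\cdot Qg'\,dt=0.\label{iso}
\end{equation}
For $k=0$ this is Step 1. Otherwise write $g=X_\alpha\int_0^tQ\hat g$ with $\hat g$ of level $k-1$. Since $X_\alpha$ is antisymmetric and $Q$ is symmetric, integration by parts gives
\[
\int_0^Tg\cdot Qg'=\int_0^T\hat g\cdot Q\Big(X_\alpha\int_0^tQg'\Big).
\]
The boundary term vanishes by Step 1. The levels on the right are $k-1$ and $k'+1$, so (\ref{iso}) follows by induction on $k$.

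Let $G_m$ be the span of the functions of level $\le m$, and put $d_m=\dim G_m$. For $2m\le K-1$ and $g\in G_m$, (\ref{iso}) reads $3\int(n\cdot g)^2=\int g\cdot g$. Therefore
\begin{equation}
g\mapsto n\cdot g\quad\text{is injective on }G_m.\label{inj}
\end{equation}

\emph{Step 3: a dimension inequality.} For a finite-dimensional space $A$ of vector-valued functions, let $\X A=\sum_\alpha X_\alpha A$. We claim that for any such space $F$, and $G=\X F$,
\begin{equation}
G\subseteq\X G,\qquad\dim\X G\le4\dim G-3\dim F.\label{dim}
\end{equation}
The inclusion follows from $X_z=[X_x,X_y]$ and its cyclic permutations.

For the inequality, view $A^3$ as the matrices $Z$ whose rows $Z^i$ lie in $A$. The map $Z\mapsto\sum_ie_i\times Z^i$ sends $A^3$ onto $\X A$, and its kernel consists of the symmetric matrices. These therefore form a space of dimension $3\dim A-\dim\X A$. Now consider $\Psi(Z)=({\rm tr}Z)1-Z^{\sf T}$. Its $i$th row is $\sum_{jk}\varepsilon_{ijk}\,e_j\times Z^k$, so it maps $F^3$ into $G^3$. It preserves symmetry, and it is injective because ${\rm tr}\,\Psi(Z)=2\,{\rm tr}Z$. Hence $3\dim F-\dim G\le3\dim G-\dim\X G$, which proves (\ref{dim}).

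\emph{Step 4: growth.} Let $F_m$ be the sum of the constant functions and $\int_0^tQG_{m-1}$, so that $G_m=\X F_m$. The matrix $Q$ is invertible, and integration is injective and gives functions that vanish at $t=0$. Thus
\begin{equation}
\dim F_m=d_{m-1}+3,\quad\dim\X(QG_m)=d_{m+1}-3.\label{count}
\end{equation}

Let $1\le m\le(K-1)/2$ and $V=\X G_m+\X(QG_m)$. By (\ref{dim}), $V$ contains $G_m$. For a constant vector $e$,
\[
e\times g+e\times Qg=3(n\cdot g)\,e\times n .
\]
So $V$ also contains the span $Y$ of the functions $(n\cdot g)\,e\times n$ with $g\in G_m$. These are perpendicular to $n$ at every time, and (\ref{inj}) gives $Y\cap G_m=0$.

Choose an orthonormal frame $e_1',e_2',e_3'$ with $e_3'\cdot n(t)\ne0$ almost everywhere. Almost every frame has this property, by Fubini's theorem. Then $e_1'\times n$ and $e_2'\times n$ are independent at almost every time, and (\ref{inj}) gives $\dim Y\ge2d_m$. Hence $\dim V\ge3d_m$.

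On the other hand, (\ref{dim}) and (\ref{count}) give $\dim V\le4d_m-3d_{m-1}+d_{m+1}$. It follows that
\begin{equation}
d_{m+1}+d_m\ge3d_{m-1}.
\end{equation}
Let $\xi=(\sqrt{13}-1)/2$, so that $\xi^2+\xi=3$. The quantity $r_m=d_{m+1}+(1+\xi)d_m$ satisfies $r_m\ge\xi r_{m-1}$. Since $d_0=3$ and the $d_m$ are nondecreasing, $r_0\ge3(2+\xi)$ and $r_m\le(2+\xi)d_{m+1}$. Therefore $d_{m+1}\ge3\xi^m$.

\emph{Step 5: counting intervals.} On an interval with nutation frequency $\nu$, the entries of $Q$ are combinations of $e^{iq\nu t}$ with integers $|q|\le2$. By induction on the level, the components of functions in $G_{m+1}$ are there combinations of $t^pe^{iq\nu t}$ with $0\le p\le m+1$ and $|q|\le2m+2$. Thus
\[
3\xi^m\le d_{m+1}\le3N(m+2)(4m+5).
\]
Take $m=\lfloor(K-1)/2\rfloor$. Then $(m+2)(4m+5)\le(K+3)^2$ and $2m\ge K-2$. The theorem follows from $\sqrt\xi>1.14$.
\end{proof}

Rounding $K$ up to a power of two in (\ref{par}) gives the corresponding upper bound.

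\begin{corollary}
The smallest number of collective rectangular pulses in a cycle of order $K$ is $e^{\Theta(K)}$.
\end{corollary}

\subsection{DD on MQC}
High order alone does not imply long storage. The usual remainder estimate contains $(\|{\cal H}\|T_K)^{K+1}$, where $\|{\cal H}\|$ grows with the sample and $T_K$ is exponential in $K$. In the following bound these are replaced by the local quantity $J$ and the polynomial scale $\Lambda_K\tau$.

\begin{theorem}\label{upper}
There is an absolute constant $C$ with the following property. Let TDD$_K$ be applied repeatedly to any cluster, and let $\rho$ have weight at most $s$. At every multiple $t$ of the cycle time,
\begin{equation}
\frac{\|\rho(t)-\rho\|}{\|\rho\|}\le\frac t\tau\left[CJ\tau K^{21}(K+s)^{3/2}\right]^{K+1}.\label{main}
\end{equation}
\end{theorem}

We first bound the growth of an operator. As in work on Frobenius light cones \cite{tran}, the Hilbert-Schmidt norm lets distant couplings add in quadrature.

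\begin{lemma}\label{grow}
If $\rho$ has weight at most $s$, then $L_a\rho$ has weight at most $s+1$, and $\|L_a\rho\|\le2J(s+1)^{3/2}\|\rho\|$.
\end{lemma}

\begin{proof}
Write $\rho=\sum_A\rho_A$, where $\rho_A$ collects the Pauli products whose support is exactly $A$. These components are orthogonal. A one-spin generator $L_a$ preserves each support and has norm at most $|A|J$ on it. This proves the claim for six of the generators.

Each dipolar $H_a$ is a signed sum of two operators of the form $H=\sum_{i<j}D_{ij}I^i_\alpha I^j_\beta$. The commutator with $I_\alpha^iI_\beta^j$ has norm at most $1/2$. If it does not annihilate a Pauli product, it adds or removes exactly one site of the support. Since $\ad H$ is self-adjoint, $\ad H={\cal R}+{\cal R}^\dagger$, where ${\cal R}$ raises the weight by one.

Suppose that $\rho$ has weight exactly $r$. For a support $B$ of size $r+1$,
\[
\|({\cal R}\rho)_B\|\le\frac12\sum_{j\in B}\ \sum_{i\in B\setminus j}|D_{ij}|\,\|\rho_{B\setminus j}\|.
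\]
Apply the Cauchy-Schwarz inequality to these $r(r+1)$ terms and sum over $B$:
\begin{align*}
\|{\cal R}\rho\|^2&\le\frac{r(r+1)}4\sum_A\|\rho_A\|^2\sum_{i\in A}\sum_{j\notin A}D_{ij}^2\\
&\le\frac{(r+1)^3}{4}J^2\|\rho\|^2 .
\end{align*}
Different weights have orthogonal images. So both ${\cal R}$ and ${\cal R}^\dagger$ have norm at most $J(s+1)^{3/2}/2$ on operators of weight at most $s$. Adding the four contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let ${\cal P}=\sum_{k=0}^K{\cal U}_k$. Then $\dot{\cal P}=L({\cal P}-{\cal U}_K)$, and hence
\[
\frac{d}{dt}\left({\cal U}^{-1}{\cal P}\right)=-{\cal U}^{-1}L\,{\cal U}_K .
\]
The cycle has order $K$, so ${\cal P}(T_K)=1$. Since ${\cal U}$ preserves the norm,
\begin{equation}
\|{\cal U}(T_K)\rho-\rho\|\le\int_0^{T_K}\|L(t)\,{\cal U}_K(t)\rho\|\,dt .\label{rem}
\end{equation}
By the definition of the excursion, ${\cal U}_K(t)$ is a combination of products of $K$ generators $L_a$, whose absolute coefficients sum to at most $P_K(\Lambda_K\tau)^K$. Applying Lemma \ref{grow} $K+1$ times bounds the integrand by
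\[
\sum_a|u_a|\;P_K(\Lambda_K\tau)^K\left[2J(s+K+1)^{3/2}\right]^{K+1}\|\rho\|.
\]
Inserting (\ref{par}) gives (\ref{main}) for $t=T_K$. For $m$ cycles, norm preservation and the triangle inequality give $\|{\cal U}(T_K)^m\rho-\rho\|\le m\|{\cal U}(T_K)\rho-\rho\|$.
\end{proof}

\begin{corollary}\label{life}
There is an absolute constant $a>0$ with the following property. Suppose that $K_*=a(J\tau)^{-2/45}\ge2$, and let $K$ be the power of two in $(K_*/2,K_*]$. For every cluster with this $J$ and every $\rho$ of weight at most $K_*$, TDD$_K$ gives
\begin{equation}
\|\rho(mT_K)-\rho\|\le m\,e^{-2K}\|\rho\|.
\end{equation}
\end{corollary}

\begin{proof}
The bracket in (\ref{main}) is at most $2^{3/2}Ca^{45/2}$. Choose $a$ so that this is at most $1/(e^2C_1)$, and use $T_K\le C_1^K\tau$.
\end{proof}

The relative error thus stays below $e^{-K}$ for $e^K$ cycles, each of duration at least $\tau$. This is the storage time stated in the abstract. The bound applies separately to the component $\rho_q$ of each quantum number $q$. Its normalized correlation ${\rm Tr}[\rho_q^\dagger\rho_q(t)]/{\rm Tr}[\rho_q^\dagger\rho_q]$ therefore stays within $e^{-K}$ of unity at these cycle times. If the prepared state also has a part $\rho'$ of higher weight, the bound on $\|\rho(t)-\rho\|$ increases by at most $2\|\rho'\|$.

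\section{Conclusions}
We have determined, up to the base of the exponential, how many collective pulses are needed to decouple dipolar spin-clusters to order $K$. No choice of timings, phases or flip angles gives the polynomial cost of UDD. An exponential number of pulses of fixed amplitude is sufficient, and also removes chemical shifts and static amplitude errors. With the order matched to the amplitude, these sequences store SQC and MQC for a stretched-exponential time in $1/(J\tau)$, uniformly in the size of the sample. This exceeds both the power laws guaranteed by fixed-order sequences and the quasi-polynomial bounds obtained from concatenation.

The improvement is asymptotic. The constants are very large, and we do not claim that TDD outperforms RUDD or numerically optimized sequences at present rf amplitudes. The model also leaves out spin-lattice relaxation, pulse transients and isotropic scalar couplings, the last of which commute with all collective pulses. It remains open to close the gap between the bases 1.14 and 121, and to decide whether the exponent $2/45$ can be raised to 1.

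\end{document}
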